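\documentclass[11pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}

\newcommand\eps{\varepsilon}
\newcommand\E{\mathop{\mathbb{E}}}
\newcommand\norm[1]{\|#1\|}
\newcommand\inner[2]{\langle{#1},{#2}\rangle}
\newcommand\dom{\operatorname{dom}}
\newcommand\Lap{\mathrm{L}}
\newcommand\Dir{\mathcal{E}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}
\title{A short proof of hypercontractivity on the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Filmus, Kindler, Lifshitz and Minzer proved hypercontractive inequalities for \emph{global} functions on $S_n$, that is, functions whose restrictions have small $2$-norm. Their proofs, and the later proof of Keevash and Lifshitz, transfer an inequality from a product space.

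We give a short, self-contained proof that takes place in $S_n$ itself. Its main step bounds the $2$-norm of a product of two low-degree functions by summation by parts. We use no earlier hypercontractive inequality, no coupling and no representation theory. We obtain:
\begin{enumerate}
\item The inequality for global functions of degree $d$, with the constant $q^{O(d^3)}$ improved to $(8q)^{3d/2}$, and with no assumption on $n$.
\item The inequality for a noise operator, which we may take to multiply level $d$ by exactly $\rho^d$ for all $d\le n/4$.
\end{enumerate}
\end{abstract}

\section{Introduction}
On the Boolean hypercube, the norms of a low-degree function are all comparable: Bonami's inequality~\cite{Bonami} gives $\norm{f}_q\le (q-1)^{d/2}\norm{f}_2$ when $f$ has degree $d$ and $q\ge2$. (All norms in this paper are taken with respect to the uniform probability measure.) On $S_n$, no such bound holds uniformly in $n$. The indicator of $\pi(1)=1$ has degree $1$, and its $q$-norm is $n^{-1/q}$.

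\subsection{Global hypercontractivity}
The function in this example becomes much larger once a single coordinate is fixed. Keevash, Lifshitz, Long and Minzer~\cite{KLLM} showed that in product spaces this is the only obstruction, so that hypercontractivity holds for functions that stay small under restrictions. Keller, Lifshitz and Marcus~\cite{KLM} found the sharp form of their inequality. Simple proofs for product spaces, based on symmetrization, are due to O'Donnell and Zhao (see~\cite{Zhao}) and to Hopkins~\cite{Hopkins}.

\subsection{Earlier proofs on the symmetric group}
Filmus, Kindler, Lifshitz and Minzer~\cite{FKLM} extended the theory to $S_n$. They couple $S_n$ with a product space, pull back the noise operator, and locate the eigenvalues of the resulting operator approximately. To reach low-degree functions, they then approximate the identity in $L^q$ by a polynomial in this operator. They also give a second argument for a variant of the low-degree inequality, which compares fourth moments with those on a biased cube. Both arguments rely on global hypercontractivity in product spaces, and both need $n$ to be exponentially large in $d$.

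Keevash and Lifshitz~\cite{KL} obtained an essentially optimal noise rate, with eigenvalue bounds up to degree $10^{-5}n$. Their proof reduces to the inequality of~\cite{KLM} on $[n]^n$, and draws on the representation theory of $S_n$ and the spectrum of Kneser graphs.

\subsection{Main results}
We reprove the two main theorems of~\cite{FKLM}. A set $T\subseteq[n]\times[n]$ is \emph{consistent} if some permutation $\pi$ satisfies $\pi(i)=x$ for all $(i,x)\in T$. Let $S_n^T$ be the set of these permutations, $1_T$ its indicator, and $f_{\to T}$ the restriction of $f$ to $S_n^T$. A function has \emph{degree at most $d$} if it lies in the span $V_d$ of the $1_T$ with $|T|\le d$. We write $f^{\le d}$ for the orthogonal projection of $f$ to $V_d$, and $f^{=d}=f^{\le d}-f^{\le d-1}$, where $V_{-1}=\{0\}$.

\begin{defn}[\cite{FKLM}]
A function $f\colon S_n\to\mathbb{R}$ is \emph{$\eps$-global with constant $C$} if $\norm{f_{\to T}}_2\le C^{|T|}\eps$ for every consistent $T$. It is \emph{$(t,\eps)$-global} if $\norm{f_{\to T}}_2\le\eps$ for every consistent $T$ with $|T|\le t$.
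\end{defn}

The first theorem concerns the noise operator
\[
\mathrm{T}^{(\rho)}f=\sum_{0\le d\le n/4}\rho^d f^{=d}.
\]

\begin{thm}\label{thm:noise}
Let $q\ge2$ be even, $C\ge1$, and $0<\rho\le C^{-2}(25q)^{-5/2}$. If $f\colon S_n\to\mathbb{R}$ is $\eps$-global with constant $C$, then
\[
\norm{\mathrm{T}^{(\rho)}f}_q\le\eps^{\frac{q-2}{q}}\norm{f}_2^{\frac2q}.
\]
\end{thm}

By definition, the eigenvalues of $\mathrm{T}^{(\rho)}$ on $V_d$ are at least $\rho^d$ whenever $d\le n/4$. Thus Theorem~\ref{thm:noise} implies~\cite[Theorem 1.2]{FKLM}, which asks for an operator satisfying this inequality and having eigenvalues at least $\rho^{Kd}$ in degrees $d\le\sqrt{\log n}/K$, for an absolute constant $K$.\footnote{Numbering follows the 2020 arXiv version of~\cite{FKLM}. Theorem 1.2 there has misprints in the domain of $f$ and in two exponents. We read it as it is proved, in Theorem 3.3 and Corollary 5.11 of that paper.} The case $C<1$ follows from the case $C=1$.

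The second theorem is the analog of Bonami's inequality.

\begin{thm}\label{thm:low}
Let $q\ge2$ be even, and let $n,d$ be arbitrary. If $f\colon S_n\to\mathbb{R}$ has degree at most $d$ and is $(2d,\eps)$-global, then
\[
\norm{f}_q\le(8q)^{3d/2}\,\eps^{\frac{q-2}{q}}\norm{f}_2^{\frac2q}.
\]
\end{thm}

This is~\cite[Theorem 1.4]{FKLM}, where the constant is $q^{O(d^3)}$ and it is assumed that $n\ge q^{Kd^2}$. A remark following that theorem asks whether the assumption on $n$ can be removed.

\begin{remark}
We do not recover the sharp rate $\rho\asymp\frac{\log q}{Cq}$ of~\cite{KL}. Also, the operator constructed in~\cite{FKLM} is a Markov operator, although their theorem does not require this, and ours need not be. Appendix~\ref{sec:markov} shows that the same proof applies to the random transposition walk, with a smaller $\rho$.
\end{remark}

\subsection{Our techniques}
\paragraph{Two functions instead of one.}
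We view $\norm{f}_q^q$ as $\norm{f\cdot f^{q/2-1}}_2^2$, and bound $\norm{fg}_2$ for arbitrary low-degree $f$ and $g$. This lets us induct on the degree of $f$ while $g$ stays fixed.

Let $\Lap$ be the Laplacian of the transpositions graph. If $f=\Lap u$, then summation by parts turns $\norm{fg}_2^2$ into an inner product of the gradients of $u$ and $fg^2$. In the Leibniz rule for $fg^2$, we take care never to differentiate $g$ by itself: the continuous form of our identity is
\[
\nabla(fg^2)=2g\nabla(fg)-g^2\nabla f.
\]
The products $g\nabla u$ and $g\nabla f$ are covered by induction, since a derivative has smaller degree once two coordinates are fixed. This is where restrictions of $g$ enter. The gradient $\nabla(fg)$ is bounded in terms of $\norm{fg}_2$, since $fg$ has low degree. What remains is a quadratic inequality for $\norm{fg}_2$.

\paragraph{From low degrees to noise.}
In~\cite{FKLM}, the low-degree inequality is deduced from the noise inequality, which requires inverting an operator in $L^q$. We go in the opposite direction, and only need to know that the levels of a global function are global.

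\paragraph{Sources of the ideas.}
The derivatives we use, and the fact that they lower the degree, are from~\cite[Section 4]{FKLM}. Lemma~\ref{lem:growth} below is a version of their Lemma 3.5 with polynomial rather than exponential growth, and Lemma~\ref{lem:trunc} is a relative of their Claim A.1. The eigenvalues of $\Lap$ were computed by Diaconis and Shahshahani~\cite{DS}. Summation by parts against $\Lap^{-1}f$, and the use of the bounded spectrum of a product, are familiar from Stein's method and the study of Markov chaos~\cite{Chatterjee,NP,Ledoux}. For spaces of linear maps, induction on the degree appears in~\cite{EKL}, and restrictions of powers of $f$ appear in~\cite{EvKL}. Hopkins~\cite{Hopkins} also derives a noise inequality from a low-degree one, by a different argument. What we believe to be new is the product inequality (Lemma~\ref{lem:product}) and the proof of Lemma~\ref{lem:trunc}.

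\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects elementary facts. Section~\ref{sec:hyp} states three lemmas and derives both theorems from them. The lemmas are proved, independently of each other, in Sections~\ref{sec:product},~\ref{sec:growth} and~\ref{sec:trunc}. These proofs rely on none of the results cited above.

\section{Preliminaries}\label{sec:prelim}
For $\sigma\in S_n$, let $f^\sigma(\pi)=f(\pi\sigma)$ be the right translate of $f$. For a transposition $\tau$, let $\partial_\tau f=f-f^\tau$. The symbol $(i\,i)$ stands for the identity permutation, and $\dom T$ is the set of first coordinates of $T$.

\subsection{Restrictions and the level decomposition}
We measure globalness by the norms
\[
\norm{f}_{(t)}=\max_{|T|\le t}\norm{f_{\to T}}_2,
\]
where $T$ ranges over consistent sets. They are nondecreasing in $t$ and invariant under right translation, and they equal $\norm{f}_\infty$ for $t\ge n$.

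Relabeling positions and values identifies $S_n^T$ with $S_{n-|T|}$. Degrees and the norms above do not depend on the relabeling, so all statements about symmetric groups apply to $S_n^T$. Restricting does not increase the degree, and $\norm{f_{\to T}}_{(t)}\le\norm{f}_{(t+|T|)}$.

The spaces $V_d$ and $V_{=d}=V_d\cap V_{d-1}^\perp$ are invariant under right translation, and $f^{=d}$ is the projection of $f$ to $V_{=d}$. If $f\in V_a$ and $g\in V_b$, then $fg\in V_{a+b}$.

\begin{fact}\label{fact:shuffle}
Let $T=T'\cup\{(i,x)\}$ be consistent, with $i\notin\dom T'$. Then $(\pi,j)\mapsto\pi\circ(i\,j)$ is a bijection from $S_n^T\times([n]\setminus\dom T')$ to $S_n^{T'}$. Equivalently,
\begin{equation}\label{eq:shuffle}
\sum_{j\notin\dom T'}1_T^{(i\,j)}=1_{T'}.
\end{equation}
\end{fact}
\begin{proof}
A permutation in $S_n^{T'}$ takes the value $x$ at exactly one position $j$, and $j\notin\dom T'$.
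\end{proof}
In particular, for $d\le n$ the space $V_d$ is spanned by the $1_R$ with $|R|$ exactly $d$.

\begin{fact}\label{fact:deriv}
Let $f\in V_d$, let $\tau=(i\,j)$ be a transposition, and let $T$ be consistent with $\dom T=\{i,j\}$. Then $(\partial_\tau f)_{\to T}$ has degree at most $d-1$.
\end{fact}
\begin{proof}
By linearity, assume $f=1_R$ with $|R|\le d$. If $i,j\notin\dom R$, then $\partial_\tau f=0$. Otherwise, each of $1_R$ and $1_R^\tau$ has a constraint on position $i$ or $j$, and this constraint is decided by $T$.
\end{proof}

\subsection{The Laplacian}
Let $\Lap=\frac1n\sum_\tau\partial_\tau$, the sum being over all transpositions. This operator is self-adjoint and preserves each $V_{=k}$. Its Dirichlet form is given by
\begin{equation}\label{eq:parts}
\inner{\Lap u}{v}=\frac1{2n}\sum_\tau\inner{\partial_\tau u}{\partial_\tau v},
\qquad
\Dir(u):=\inner{\Lap u}{u}=\frac1{2n}\sum_\tau\norm{\partial_\tau u}_2^2.
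\end{equation}

\begin{claim}\label{claim:spectrum}
The eigenvalues of $\Lap$ on $V_{=k}$ are at most $k$. If $k\le n/2$, they are at least $k/2$.
\end{claim}
\begin{proof}
Let $h\in V_{=k}$ be an eigenfunction with eigenvalue $\lambda$. Choose $R$ of size $k$ maximizing $|\inner{h}{1_R}|$. The maximum is nonzero, so we may scale $h$ to have $\inner{h}{1_R}=1$. Put $I=\dom R$.

Transpositions disjoint from $I$ fix $1_R$. For $i\in I$, equation~\eqref{eq:shuffle} gives $\sum_{j\notin I}\partial_{(i\,j)}1_R=(n-k+1)1_R-1_{R'}$, where $|R'|=k-1$. As $h$ is orthogonal to $1_{R'}$,
\[
n\lambda=\inner{h}{n\Lap 1_R}=k(n-k+1)+\sum_{\{i,j\}\subseteq I}\Big(1-\inner{h}{1_R^{(i\,j)}}\Big).
\]
By the choice of $R$, each of the $\binom k2$ summands lies in $[0,2]$. Hence $k(n-k+1)\le n\lambda\le kn$.
\end{proof}

\section{Hypercontractivity: the approach via products}\label{sec:hyp}
\subsection{Hypercontractivity for low-degree functions}
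Theorem~\ref{thm:low} rests on two lemmas. The first is the heart of the paper.

\begin{lem}\label{lem:product}
If $f\in V_a$ and $g\in V_b$, then
\[
\norm{fg}_2^2\le12^a\binom{a+b}{a}\norm{f}_2^2\,\norm{g}_{(2a)}^2.
\]
\end{lem}

The second says that the restrictions of a low-degree function grow polynomially.

\begin{lem}\label{lem:growth}
If $f\in V_d$, then $\norm{f}_{(t)}\le2^d\binom{t+d}{d}\norm{f}_{(2d)}$ for all $t\ge0$.
\end{lem}

We prove them in Sections~\ref{sec:product} and~\ref{sec:growth}, and first show how they imply the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Write $q=2m$ and $K=(6eq)^{d/2}$, so that $12^d\binom{dm}{d}\le K^2$. For $1\le k<m$, the power $f^k$ has degree at most $dk$. Applying Lemma~\ref{lem:product} to $f$ and $f^k$ inside every $S_n^T$ with $|T|\le t$ gives
\[
\norm{f^{k+1}}_{(t)}\le K\norm{f}_{(t)}\norm{f^k}_{(t+2d)}.
\]
Starting from $t=0$ and $k=m-1$ and iterating, we get
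\[
\norm{f^m}_2\le K^{m-1}\norm{f}_2\prod_{k=1}^{m-1}\norm{f}_{(2dk)}.
\]
By Lemma~\ref{lem:growth}, each factor in the product is at most $2^d\binom{d(q-1)}{d}\eps\le(2eq)^d\eps$. Since $6e\cdot(2e)^2<8^3$, we have $K(2eq)^d\le(8q)^{3d/2}$. Therefore
\[
\norm{f}_q^q=\norm{f^m}_2^2\le\big((8q)^{3d/2}\eps\big)^{q-2}\norm{f}_2^2.\qedhere
\]
\end{proof}

\subsection{Hypercontractivity for the noise operator}
To apply Theorem~\ref{thm:low} to the levels of a global function, we need the following lemma, proved in Section~\ref{sec:trunc}.

\begin{lem}\label{lem:trunc}
If $2d+t\le n$, then $\norm{f^{\le d}}_{(t)}\le5^t\norm{f}_{(t)}$ for every $f\colon S_n\to\mathbb{R}$.
\end{lem}

The noise operator does not damp the constant term, so we treat that term separately.

\begin{claim}\label{claim:taylor}
Let $q\ge2$ be even, $|\mu|\le\eps$ and $v\ge0$. Suppose that $\E h=0$, $\norm{h}_2\le\frac{v}{2q}$ and $\norm{h}_q\le\frac1q\eps^{1-2/q}v^{2/q}$. Then $\norm{\mu+h}_q^q\le\eps^{q-2}(\mu^2+v^2)$.
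\end{claim}
\begin{proof}
Taylor's theorem gives, pointwise,
\[
(\mu+h)^q\le\mu^q+q\mu^{q-1}h+\tfrac12q^2h^2(|\mu|+|h|)^{q-2}.
\]
The factor $(|\mu|+|h|)^{q-2}$ is at most $e\mu^{q-2}$ if $(q-1)|h|\le|\mu|$, and at most $(qh)^{q-2}$ otherwise. Hence
\[
\norm{\mu+h}_q^q\le\mu^q+\tfrac e2q^2\mu^{q-2}\norm{h}_2^2+\tfrac12q^q\norm{h}_q^q
\le\eps^{q-2}\big(\mu^2+\tfrac e8v^2+\tfrac12v^2\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noise}]
Let $\mu=\E f$ and $v=\norm{f-\mu}_2$, so that $|\mu|\le\eps$ and $\mu^2+v^2=\norm{f}_2^2$. Set
\begin{equation}\label{eq:constants}
A=50C^2(8q)^{3/2},\qquad\eta=\eps^{1-2/q}v^{2/q}.
\end{equation}
For $1\le d\le n/4$, Lemma~\ref{lem:trunc} applied to $f^{\le d}$ and to $f^{\le d-1}$ yields
\begin{equation}\label{eq:levels}
\norm{f^{=d}}_{(2d)}\le2(5C)^{2d}\eps\le(50C^2)^d\eps.
\end{equation}
Since also $\norm{f^{=d}}_2\le v$, Theorem~\ref{thm:low} gives $\norm{f^{=d}}_q\le A^d\eta$. The bound on $\rho$ implies $\rho A\le\frac1{2q}$, so $h=\mathrm{T}^{(\rho)}f-\mu$ satisfies
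\[
\norm{h}_q\le\sum_{d\ge1}(\rho A)^d\eta\le\frac\eta q,
\qquad
\norm{h}_2\le\rho v\le\frac v{2q}.
\]
As $\E h=0$, Claim~\ref{claim:taylor} completes the proof.
\end{proof}

\section{Proof of Lemma~\ref{lem:product}}\label{sec:product}
We induct on $a$, for all $n$ and $b$ simultaneously. If $a=0$, then $f$ is constant. If $2a\ge n$, then $\norm{g}_{(2a)}=\norm{g}_\infty$. The lemma is trivial in both cases, so assume $1\le a<n/2$, and set
\[
B^2=12^{a-1}\binom{a-1+b}{a-1}\norm{g}_{(2a)}^2,\qquad r=\frac{a+b}{a}\ge1.
\]
Our goal is to show that $\norm{fg}_2^2\le12rB^2\norm{f}_2^2$.

\paragraph{Using the induction hypothesis.}
For every $h\in V_a$ and every transposition $\tau=(i\,j)$,
\begin{equation}\label{eq:ih}
\norm{g^\tau\partial_\tau h}_2=\norm{g\,\partial_\tau h}_2\le B\norm{\partial_\tau h}_2.
\end{equation}
The equality holds because $(g\,\partial_\tau h)^\tau=-g^\tau\partial_\tau h$. For the inequality, let $T$ be consistent with $\dom T=\{i,j\}$. By Fact~\ref{fact:deriv}, $(\partial_\tau h)_{\to T}$ has degree at most $a-1$. Moreover, $g_{\to T}$ has degree at most $b$, and $\norm{g_{\to T}}_{(2a-2)}\le\norm{g}_{(2a)}$. The induction hypothesis on $S_n^T$ thus gives $\norm{(g\,\partial_\tau h)_{\to T}}_2^2\le B^2\norm{(\partial_\tau h)_{\to T}}_2^2$, and we average this over $T$.

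\paragraph{The case $f\in V_{=a}$.}
By Claim~\ref{claim:spectrum} we may write $f=\Lap u$ with $u\in V_{=a}$, and
\begin{equation}\label{eq:energies}
\Dir(u)\le\frac2a\norm{f}_2^2,\qquad
\Dir(f)\le a\norm{f}_2^2,\qquad
\Dir(fg)\le(a+b)\norm{fg}_2^2.
\end{equation}
The last bound uses $fg\in V_{a+b}$. Expanding both sides verifies the Leibniz rule
\[
\partial_\tau(fg^2)=(g+g^\tau)\,\partial_\tau(fg)-gg^\tau\,\partial_\tau f.
\]
We apply, in this order, \eqref{eq:parts} with the Leibniz rule, Cauchy--Schwarz with~\eqref{eq:ih}, and~\eqref{eq:energies}:
\begin{align*}
\norm{fg}_2^2=\inner{\Lap u}{fg^2}
&=\frac1{2n}\sum_\tau\Big(\inner{(g+g^\tau)\partial_\tau u}{\partial_\tau(fg)}-\inner{g\,\partial_\tau u}{g^\tau\partial_\tau f}\Big)\\
&\le2B\sqrt{\Dir(u)\Dir(fg)}+B^2\sqrt{\Dir(u)\Dir(f)}\\
&\le\sqrt{8r}\,B\norm{f}_2\norm{fg}_2+\sqrt2\,B^2\norm{f}_2^2.
\end{align*}
The first term on the last line is at most $\frac12\norm{fg}_2^2+4rB^2\norm{f}_2^2$. Rearranging,
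\[
\norm{fg}_2^2\le(8r+2\sqrt2)B^2\norm{f}_2^2\le11rB^2\norm{f}_2^2.
\]

\paragraph{The general case.}
Write $f=f^{\le a-1}+f^{=a}$. The induction hypothesis applies to the first summand, and the previous case to the second. By Cauchy--Schwarz and the orthogonality of the summands,
\[
\norm{fg}_2\le B\norm{f^{\le a-1}}_2+\sqrt{11r}\,B\norm{f^{=a}}_2\le\sqrt{1+11r}\,B\norm{f}_2\le\sqrt{12r}\,B\norm{f}_2.
\]
This finishes the induction.\qed

\section{Proof of Lemma~\ref{lem:growth}}\label{sec:growth}
We induct on $t$, for all $n$ and $d$ simultaneously. The cases $t=0$ and $d=0$ are trivial. Let $\eps=\norm{f}_{(2d)}$, and let $T=T'\cup\{(i,x)\}$ be consistent, with $i\notin\dom T'$ and $|T'|\le t-1$. Choose $\pi\in S_n^T$ and $j\notin\dom T'$ uniformly and independently, put $\tau=(i\,j)$, and write
\[
f(\pi)=f(\pi\tau)+\partial_\tau f(\pi).
\]
We bound the $2$-norms of the two random variables on the right.

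By Fact~\ref{fact:shuffle}, $\pi\tau$ is uniform in $S_n^{T'}$. So by induction the first has norm at most $2^d\binom{t+d-1}{d}\eps$.

The second vanishes when $j=i$. Otherwise, condition on $j$ and on $y=\pi(j)$, and let $h$ be the restriction of $\partial_\tau f$ by $\{(i,x),(j,y)\}$. Then $\norm{h}_{(2d-2)}\le2\eps$, and $h$ has degree at most $d-1$ by Fact~\ref{fact:deriv}. The conditional norm is $\norm{h_{\to T'}}_2$, which by induction is at most $2^{d-1}\binom{t+d-2}{d-1}\cdot2\eps$.

The lemma follows from the triangle inequality, since $\binom{t+d-1}{d}+\binom{t+d-2}{d-1}\le\binom{t+d}{d}$.\qed

\section{Proof of Lemma~\ref{lem:trunc}}\label{sec:trunc}
We induct on $t$, for all $n$ and $d$ simultaneously. The cases $t=0$ and $d=0$ hold because projections contract the $2$-norm. For $J\subseteq[n]$, let $\norm{h}_J$ be the maximum of $\norm{h_{\to T}}_2$ over consistent $T$ with $\dom T=J$. Smaller restrictions are covered by induction, so it suffices to fix $I$ of size $t$ and prove that
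\[
\norm{f^{\le d}}_I\le5\beta,\qquad\text{where }\beta=5^{t-1}\norm{f}_{(t)}.
\]

Pick $i\in I$ and let $I'=I\setminus\{i\}$. Let $W$ be the space of functions whose restriction by $\{(i,x)\}$ has degree at most $d-1$ for every $x$. Then $V_{d-1}\subseteq W\subseteq V_d$, and $W$ contains every $1_R$ with $|R|\le d$ and $i\in\dom R$. Let $p$ be the orthogonal projection of $f$ to $W$, and write
\[
f^{\le d}=p+z,\qquad z\in V_d\cap W^\perp.
\]

\paragraph{Bounding $p$.}
The projection to $W$ acts separately on each of the sets $\{\pi:\pi(i)=x\}$, so $p_{\to\{(i,x)\}}=(f_{\to\{(i,x)\}})^{\le d-1}$. The induction hypothesis on $S_{n-1}$ gives $\norm{p}_I\le\beta$. Averaging over $\pi(i)$ shows that $\norm{p}_{I'}\le\beta$ as well. The induction hypothesis on $S_n$ gives $\norm{f^{\le d}}_{I'}\le\beta$, and hence $\norm{z}_{I'}\le2\beta$.

\paragraph{An identity for $z$.}
We claim that
\begin{equation}\label{eq:JM}
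(n-d)z=\sum_{j=1}^nz^{(i\,j)}.
\end{equation}
Consider the self-adjoint operator $\mathrm{Z}h=\sum_jh^{(i\,j)}-(n-d)h$, which is a shifted Jucys--Murphy element. It maps $V_d$ into $W$, as we check on $1_R$ with $|R|=d$:
\begin{itemize}
\item If $i\notin\dom R$, then $\mathrm{Z}1_R=\sum_{j\in\dom R}1_R^{(i\,j)}$, and every summand has a constraint on position $i$.
\item If $i\in\dom R$, let $R'$ be $R$ without its pair at position $i$. The terms with $j\notin\dom R'$ sum to $1_{R'}\in V_{d-1}$ by~\eqref{eq:shuffle}, and all the other terms have a constraint on position $i$.
\end{itemize}
Thus $\inner{\mathrm{Z}z}{h}=\inner{z}{\mathrm{Z}h}=0$ for all $h\in V_d$. As $\mathrm{Z}z\in V_d$, it vanishes, proving~\eqref{eq:JM}.

\paragraph{Bounding $z$.}
For each of the $t-1$ indices $j\in I'$ we have $\norm{z^{(i\,j)}}_I=\norm{z}_I$. By Fact~\ref{fact:shuffle} and Jensen's inequality, the average of $z^{(i\,j)}$ over the other $n-t+1$ indices has $\norm{\cdot}_I$-norm at most $\norm{z}_{I'}$. So~\eqref{eq:JM} gives
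\[
(n-d)\norm{z}_I\le(t-1)\norm{z}_I+(n-t+1)\cdot2\beta.
\]
Since $n-t+1\ge2d$, this implies $\norm{z}_I\le4\beta$. Therefore $\norm{f^{\le d}}_I\le\norm{p}_I+\norm{z}_I\le5\beta$.\qed

\begin{thebibliography}{99}
\bibitem{Bonami} A.~Bonami. \'Etude des coefficients de Fourier des fonctions de $L^p(G)$. \emph{Ann. Inst. Fourier}, 20, 1970.
\bibitem{Chatterjee} S.~Chatterjee. \emph{Concentration inequalities with exchangeable pairs}. PhD thesis, 2005. arXiv:math/0507526.
\bibitem{DS} P.~Diaconis and M.~Shahshahani. Generating a random permutation with random transpositions. \emph{Z. Wahrsch. Verw. Gebiete}, 57, 1981.
\bibitem{EKL} D.~Ellis, G.~Kindler, and N.~Lifshitz. An analogue of Bonami's lemma for functions on spaces of linear maps, and 2-2 games. arXiv:2209.04243.
\bibitem{EvKL} S.~Evra, G.~Kindler, and N.~Lifshitz. Polynomial Bogolyubov for special linear groups via tensor rank. arXiv:2404.00641.
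\bibitem{FKLM} Y.~Filmus, G.~Kindler, N.~Lifshitz, and D.~Minzer. Hypercontractivity on the symmetric group. \emph{Forum Math. Sigma}, 12:e6, 2024. arXiv:2009.05503.
\bibitem{FOW} Y.~Filmus, R.~O'Donnell, and X.~Wu. A log-Sobolev inequality for the multislice, with applications. In \emph{ITCS}, 2019.
\bibitem{Hopkins} M.~Hopkins. Hypercontractivity on HDX II: Symmetrization and $q$-norms. arXiv:2408.16687.
\bibitem{KL} P.~Keevash and N.~Lifshitz. Sharp hypercontractivity for symmetric groups and its applications. arXiv:2307.15030.
\bibitem{KLLM} P.~Keevash, N.~Lifshitz, E.~Long, and D.~Minzer. Hypercontractivity for global functions and sharp thresholds. \emph{J. Amer. Math. Soc.}, 37:245--279, 2024.
\bibitem{KLM} N.~Keller, N.~Lifshitz, and O.~Marcus. Sharp hypercontractivity for global functions. arXiv:2307.01356.
\bibitem{Ledoux} M.~Ledoux. Chaos of a Markov operator and the fourth moment condition. \emph{Ann. Probab.}, 40, 2012.
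\bibitem{NP} I.~Nourdin and G.~Peccati. Stein's method on Wiener chaos. \emph{Probab. Theory Related Fields}, 145, 2009.
\bibitem{Zhao} Y.~Zhao. \emph{Generalizations and applications of hypercontractivity and small-set expansion}. PhD thesis, Carnegie Mellon University, 2021.
\end{thebibliography}

\appendix
\section{The random transposition walk}\label{sec:markov}
This appendix is not needed for Theorems~\ref{thm:noise} and~\ref{thm:low}. Let $\mathrm{H}=e^{-s\Lap}$ be the Markov operator that applies a Poisson number of random transpositions, with mean $s(n-1)/2$. By Claim~\ref{claim:spectrum}, its eigenvalues on $V_d$ are at least $\rho^d$ for all $d$, where $\rho=e^{-s}$. We use one classical consequence of~\cite{DS}: the eigenvalues of $\Lap$ on $V_{=d}$ are at least $d/2$ for \emph{every} $d$, including $d>n/2$ (see~\cite[Corollary 21]{FOW}).

\begin{prop}
Let $q\ge2$ be even, $C\ge1$, and $s\ge4q\ln(4qA)$, with $A$ as in~\eqref{eq:constants}. If $f$ is $\eps$-global with constant $C$, then $\norm{\mathrm{H}f}_q\le\eps^{\frac{q-2}{q}}\norm{f}_2^{\frac2q}$.
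\end{prop}
\begin{proof}
Define $\mu,v,\eta$ as in the proof of Theorem~\ref{thm:noise}, and let $D=\lfloor n/4\rfloor$ and $w=f-f^{\le D}$. Being an average of right translations, $\mathrm{H}$ preserves levels and contracts every norm $\norm{\cdot}_{(t)}$.

For $1\le d\le D$ we have $\norm{\mathrm{H}f^{=d}}_2\le e^{-sd/2}v$. So~\eqref{eq:levels} and Theorem~\ref{thm:low} give
\[
\norm{\mathrm{H}f^{=d}}_q\le A^de^{-sd/q}\eta\le(4q)^{-d}\eta.
\]
For the remainder $w$, Lemmas~\ref{lem:growth} and~\ref{lem:trunc} give
\[
\norm{\mathrm{H}w}_\infty\le\norm{f}_{(n)}+\norm{f^{\le D}}_{(n)}\le C^n\eps+2^D\binom{n+D}{D}(5C)^{2D}\eps\le(8C)^n\eps\le A^n\eps.
\]
Also $\norm{\mathrm{H}w}_2\le e^{-sn/8}v$, and so
\[
\norm{\mathrm{H}w}_q\le\norm{\mathrm{H}w}_\infty^{1-2/q}\norm{\mathrm{H}w}_2^{2/q}\le A^ne^{-sn/(4q)}\eta\le(4q)^{-n}\eta.
\]
Summing, $h=\mathrm{H}f-\mu$ satisfies $\norm{h}_q\le\eta/q$. Finally, $\E h=0$ and $\norm{h}_2\le e^{-s/2}v\le v/(2q)$, so Claim~\ref{claim:taylor} applies.
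\end{proof}

\end{document}
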